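\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Resolvent estimates on cylindrical manifolds]{An elementary proof of resolvent estimates on asymptotically cylindrical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Datchev bounded the weighted resolvent of a mildly trapping manifold with asymptotically cylindrical ends in terms of the resolvent of an operator with a complex absorbing barrier. We reprove their theorem, and its refinement with a cutoff on one side, by integration by parts and interpolation. An identity on the half line treats all transverse modes at once, and an explicit damping factor replaces the microlocal gluing. The argument also reaches the endpoint weights.
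\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manifolds with cylindrical ends}

A cylindrical end gives the Laplacian infinitely many thresholds, and each of its cross sections carries trapped geodesics. The resolvent can therefore behave badly at high energy. On a product $\mathbb R\times Y$ it blows up at every threshold, and a bulge in the product creates infinitely many embedded eigenvalues \cite{cz}. Christiansen and Datchev \cite{cd} showed that neither happens when the manifold widens toward its ends and the remaining trapping is mild. Their main result is \cite[Theorem 3.1]{cd}, refined in \cite[Theorem 3.2]{cd}. We give a short proof of both, in full generality; they are Theorems \ref{t:main} and \ref{t:away} below.

We first describe a model case. Let $(X,g)$ have dimension $d\ge2$ and no boundary. Suppose that the complement of a compact set is an end $(0,\infty)_r\times Y$, with $Y$ closed and possibly disconnected, on which $g=dr^2+F(r)g_Y$. Here $F\in C^\infty([0,\infty);(0,\infty))$ is constant on $[\ell,\infty)$ for some $\ell>0$, and for some $c>0$
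\begin{equation}\label{e:F}
F'(r)\ge c\,(F(\ell)-F(r))>0,\qquad 0\le r<\ell.
\end{equation}
Let $\Gamma$ be the union of the complete geodesics that never enter the end.

\begin{ex}\label{ex:1}
The set $\Gamma$ is empty. This covers the cigar-shaped metrics on $\mathbb R^d$ of \cite[Example 1]{cd}.
\end{ex}

\begin{ex}\label{ex:2}
A neighborhood of $\Gamma$ is isometric to an open subset of a convex cocompact hyperbolic manifold $M$, and either $d=2$ or the limit set of $M$ has dimension less than $(d-1)/2$. This covers the manifolds of \cite[Example 2]{cd}, whose funnels have been bent into cylinders.
\end{ex}

\begin{thm}\label{t:ex}
In both examples there is $z_0>0$ such that, for each $\chi\in C_c^\infty(X)$,
\[
\sup\big\{\|\chi(-\Delta-z)^{-1}\chi\|_{L^2(X)\to L^2(X)}\ :\ \re z\ge z_0,\ \im z\ne0\big\}<\infty.
\]
\end{thm}

This is \cite[Theorem 1.1]{cd}, with one hypothesis made explicit. The deduction of that result from the main theorem of \cite{cd} needs \eqref{e:F}, which is there said to follow from $F'>0$ on $[0,\ell)$. It does follow if $F'$ is nonincreasing near $\ell$, but it fails if $F'(\ell-t)=e^{-1/t}(\sin^2(1/t)+e^{-1/t})$ for small $t>0$. This point does not affect Theorems \ref{t:main} and \ref{t:away}. For applications to resonances and wave decay see \cite[\S5]{cd} and \cite{cdwave}.

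The proof in \cite{cd} separates variables in the end and uses different model operators for two ranges of modes. One range is treated by half line and Agmon estimates. The other is treated by a positive commutator argument in the scattering calculus, followed by an inductive proof of propagation of singularities. The models are then glued to the absorbing operator by the parametrix method of Datchev and Vasy \cite{dv}, which requires both resolvents to be semiclassically outgoing. We know of no other proof in this generality. Morawetz identities give related bounds for star-shaped waveguides \cite{cdstar}, under a global geometric assumption and with a loss of $|z|^{1/2}$.

From \cite{cd} we keep the Dirichlet model on the half line and the idea of splitting the modes, with an Agmon estimate \cite{ag} for those that are classically forbidden. The new step is to multiply each remaining mode by
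\[
\exp\Big(-\frac1h\int_{-\infty}^r W\Big),
\]
where $W$ is the absorbing barrier. The result solves the absorbing equation up to an error $W^{1/2}w$, and $\|w\|^2$ is bounded by the outgoing flux. By Mourre's quadratic estimate \cite{mo}, such an error costs only the square root of the norm of the absorbing resolvent. Square root gains of this kind also appear in \cite{bz,dv2}. No pseudodifferential operators, propagation estimates or parametrices are needed for Theorems \ref{t:main} and \ref{t:away}.

\subsection{Repulsive potentials on the half line}

Let $r_0\ge1$ and $I=(r_0,\infty)$, and write $\|u\|_s=\|r^su\|_{L^2(I)}$. The following estimate is uniform in the size of the potential and in the spectral parameter $\kappa^2$.

\begin{thm}\label{t:half}
Let $\delta>0$, and let $U\in C^1(\overline I)$ satisfy $0\le\delta U\le-rU'$. Let $1/2<s\le1$ with $2s-1\le\delta/2$, let $h>0$, and let $\re\kappa,\ \im\kappa\ge0$. For $u\in H^2(I)$ with $u(r_0)=0$, put
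\[
v=-h^2u''+Uu-\kappa^2u,\qquad p=hu'-i\kappa u.
\]
Then, with $C$ depending only on $s$,
\begin{equation}\label{e:half}
\|p\|_{s-1}+\big\||U'|^{1/2}u\big\|_{s-1/2}+h\|u\|_{s-2}+\re\kappa\,\|u\|_{-s}\le Ch^{-1}\|v\|_s.
\end{equation}
\end{thm}

Closely related bounds are proved in \cite[Theorem 1.3]{cd}, and extended to $\mathbb R^n$, $n\ge3$, in \cite{llst}. Both papers work with $u'$, estimate an error caused by $\im\kappa^2$, and finish with the Phragm\'en--Lindel\"of principle in the spectral parameter. With $p$ in place of $hu'$, that error has a favorable sign. Multipliers built from the radiation condition in this way are classical \cite{ml,is}; see \cite{bvz} for their use in uniform resolvent bounds.

\subsection{Notation}

The letters $C$ and $c$ denote positive constants that may vary between lines. They do not depend on $h$, on the imaginary part $\eps$ of the spectral parameter, or on the mode number $j$. From \S\ref{s:proof} on, $h$ is sufficiently small. Norms without subscripts are $L^2$ norms or $L^2\to L^2$ operator norms, and a prime means $\partial_r$.

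\section{Resolvent estimates on the half line}

\begin{proof}[Proof of Theorem \ref{t:half}]
We may assume $\|v\|_s<\infty$. The definitions give $hu'=p+i\kappa u$ and $hp'=Uu-v-i\kappa p$, so
\begin{align}
h(|u|^2)'&=2\re(\bar pu)-2\im\kappa\,|u|^2,\label{e:u2}\\
h(|p|^2)'&=2U\re(\bar pu)+2\im\kappa\,|p|^2-2\re(\bar pv).\notag
\end{align}
Hence $G=|p|^2-U|u|^2$ satisfies
\[
hG'=2\im\kappa\,(|p|^2+U|u|^2)-hU'|u|^2-2\re(\bar pv).
\]
The first term on the right is nonnegative, and $(2s-1)U\le r|U'|/2$. Therefore
\[
(r^{2s-1}G)'\ge(2s-1)r^{2s-2}|p|^2+\tfrac12r^{2s-1}|U'||u|^2-2h^{-1}r^{2s-1}|p||v|.
\]
We have $G(r_0)\ge0$. Since $G$ is integrable and $s\le1$, we also have $r^{2s-1}G\to0$ along some sequence $r\to\infty$. Integration gives
\[
(2s-1)\|p\|_{s-1}^2+\tfrac12\big\||U'|^{1/2}u\big\|_{s-1/2}^2\le2h^{-1}\|p\|_{s-1}\|v\|_s.
\]
As $\|p\|_{s-1}\le\|p\|<\infty$, this bounds the first two terms of \eqref{e:half}.

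By \eqref{e:u2}, $h(|u|^2)'\le2|p||u|$. Multiplying by $r^{2s-3}$ and integrating by parts, we get $(3-2s)h\|u\|_{s-2}\le2\|p\|_{s-1}$. This bounds the third term.

Finally, the current $J=\im(\bar u\,hu')=\im(\bar up)+\re\kappa\,|u|^2$ vanishes at $r_0$, and $hJ'=-\im(\kappa^2)|u|^2-\im(\bar uv)\le|u||v|$. So at every point
\[
\re\kappa\,|u|^2\le|p||u|+h^{-1}\|u\|_{-s}\|v\|_s.
\]
Integrating against $r^{-2s}$ gives $\re\kappa\,\|u\|_{-s}\le\|p\|_{-s}+Ch^{-1}\|v\|_s$, and $\|p\|_{-s}\le\|p\|_{s-1}$.
\end{proof}

\section{Resolvent estimates for mildly trapping manifolds}\label{s:mild}

Let $(X,g)$ be a smooth Riemannian manifold of dimension $d\ge2$, possibly with boundary. Suppose it is the disjoint union of a compact set containing $\partial X$ and an open set
\[
X_e=(0,\infty)_r\times Y,\qquad g|_{X_e}=dr^2+f(r)^{\alpha}g_Y,\qquad\alpha=4/(d-1),
\]
where $(Y,g_Y)$ is closed and possibly disconnected. We require that $f\in C^\infty([0,\infty);(0,1])$, that $f<1$ on $[0,6)$, and that for some $\delta_0>0$ and all $k\ge0$
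\begin{equation}\label{e:f}
|(f-1)^{(k)}|\le C_k(1+r)^{-k-\delta_0},\qquad f'\ge\delta_0(1+r)^{-1}(1-f).
\end{equation}
Extend $r$ continuously to $X$, with values in $[-1/2,0]$ outside $X_e$.

Let $P=-h^2\Delta+V$, with a self-adjoint boundary condition if $\partial X\ne\varnothing$. The potential $V$ is smooth and real, and equals $V_L(r)$ where $r\ge5$. Here $V_L\in C^\infty([0,\infty))$ obeys
\begin{equation}\label{e:V}
V_L'\le-\delta_0(1+r)^{-1}V_L\le0.
\end{equation}
Both $V$ and $V_L$ may depend on $h$, and are bounded uniformly in $h$. The further conditions on $V$ in \cite[\S3.1]{cd} will not be needed.

Fix $E_0>0$, and fix $W\in C^\infty(\mathbb R;[0,1])$ equal to $0$ near $(-\infty,5]$ and to $1$ near $[6,\infty)$. The mild trapping assumption is that, for some $N$ and all small $h$, the inverse $R_W=(P-iW(r)-E_0)^{-1}$ exists and
\begin{equation}\label{e:a}
a(h):=h\|R_W\|\le h^{1-N}.
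\end{equation}
Cases in which $a(h)=O(1)$ or $a(h)=O(\log(1/h))$ are collected in \cite[\S\S3.2--3.4]{cd}.

\begin{thm}\label{t:main}
Let $s_1,s_2>1/2$ and $s_1+s_2\ge2$. There are $C,h_1>0$ such that, for $0<h\le h_1$ and $\eps\in\mathbb R\setminus\{0\}$,
\[
\|(1+r)^{-s_1}(P-E_0-i\eps)^{-1}(1+r)^{-s_2}\|\le C(a(h)+h^{-1})h^{-1}.
\]
\end{thm}

In \cite{cd} this is proved for $s_1+s_2>2$.

The term $h^{-2}$ disappears if we cut off, on one side, away from the trapping in the end. Let $\phi_j$, $j\ge0$, be a real orthonormal basis of $L^2(Y)$ with $-\Delta_Y\phi_j=\sigma_j^2\phi_j$. Fix $c_{\mathcal J}>0$, and put
\[
E_j=E_0-h^2\sigma_j^2,\qquad\mathcal J=\{j:E_j\notin[-c_{\mathcal J}h,c_{\mathcal J}]\},\qquad\beta=(V_L+f^{-\alpha}-1)^{1/2}.
\]
Let $\Pi_{\mathcal J}$ be the orthogonal projection of $L^2(X_e)$ onto the modes $j\in\mathcal J$, and let $\chi_\Pi\in C^\infty(\mathbb R;[0,1])$ equal $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$. Define $\chi_{\mathcal J}$ to be $\Pi_{\mathcal J}\chi_\Pi(r)+\beta(r)$ on $L^2(X_e)$ and the identity on $L^2(X\setminus X_e)$.

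\begin{thm}\label{t:away}
Let $s>1/2$. There are $C,h_1>0$ such that, for $0<h\le h_1$ and $\eps\in\mathbb R\setminus\{0\}$,
\[
\|(1+r)^{-s}\chi_{\mathcal J}(P-E_0-i\eps)^{-1}(1+r)^{-s}\|\le C(1+a(h))h^{-1}.
\]
\end{thm}

\section{Proof of Theorems \ref{t:main} and \ref{t:away}}\label{s:proof}

\subsection{Outline of proof}

Write $z=E_0+i\eps$ and $R=R(z)=(P-z)^{-1}$. Since $\|R\|\le1/|\eps|$, we may assume $0<|\eps|\le1$. Fix
\[
5=r_0<r_1<r_2<r_3<r_4<6\quad\text{with }W=0\text{ on }(-\infty,r_4],
\]
and let $K=\{r\le r_1\}\subset X$. By \eqref{e:f}, both $f'$ and $\beta$ are bounded below by a positive constant on $[r_0,r_4]$.

In \S\ref{s:model} we apply Theorem \ref{t:half} to the Dirichlet problem on $\{r>r_0\}$. In \S\ref{s:reduce} a resolvent identity leaves only $\one_KR\one_K$ to be estimated. In \S\ref{s:modes} we bound the modes of a solution whose source lies in $K$, and in \S\ref{s:end} we convert that solution into one of the absorbing equation.

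We use Glaeser's inequality \cite{gl} twice: if $0\le\varphi\in C^2(\mathbb R)$ and $|\varphi''|\le A$, then
\begin{equation}\label{e:gl}
(\varphi')^2\le2A\varphi.
\end{equation}
It holds because the quadratic $t\mapsto\varphi(r)+t\varphi'(r)+At^2/2$ majorizes $\varphi(r+t)$, and so has nonpositive discriminant.

\subsection{The model operator on the end}\label{s:model}

For $u\in L^2(X)$ and $r\in I=(r_0,\infty)$, put $u_j(r)=f(r)\int_Yu(r,\cdot)\phi_j$. The map $u\mapsto(u_j)$ is unitary from $L^2(\{r>r_0\})$ onto $\bigoplus_jL^2(I)$, and $(Pu)_j=P_ju_j$, where
\[
P_j=-h^2\partial_r^2+h^2q+Q_j,\qquad q=f''/f,\qquad Q_j=V_L+h^2\sigma_j^2f^{-\alpha}.
\]
Give each $P_j$ the Dirichlet condition at $r_0$. Let $R_e=R_e(z)$ be the direct sum of the operators $(P_j-z)^{-1}$, extended by zero to $L^2(X)$.

Put $U_j=V_L+h^2\sigma_j^2(f^{-\alpha}-1)$. Since $f^{-\alpha}-1\le C(1-f)$ and $-(f^{-\alpha})'\ge\alpha f'$, the assumptions \eqref{e:f} and \eqref{e:V} give $0\le\delta U_j\le-rU_j'$ on $I$, with $\delta>0$ independent of $j$ and $h$. Fix $s$ as in Theorem \ref{t:half}, with $s\le\min(s_1,s_2)$. Decreasing $s$ strengthens Theorem \ref{t:away}, so the same exponent can be used there.

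\begin{prop}\label{p:model}
If $\|v\|_s<\infty$ and $u=(P_j-z)^{-1}v$, then
\[
h\|u\|_{s-2}+\|\beta u\|_{-s}+\max(E_j,0)^{1/2}\|u\|_{-s}+\|u\|_{L^2(r_0,r_1)}+\|hu'\|_{L^2(r_0,r_1)}\le Ch^{-1}\|v\|_s.
\]
\end{prop}

\begin{proof}
By complex conjugation we may take $\eps>0$. Let $\kappa$ be the square root of $E_j+i\eps$ in the first quadrant, so that $\re\kappa\ge\max(E_j,0)^{1/2}$. Apply Theorem \ref{t:half} with $U=U_j$ and source $v-h^2qu$. The left side $S$ of \eqref{e:half} is then finite, and
\[
S\le Ch^{-1}\|v\|_s+Ch\|qu\|_s.
\]
We claim that
\begin{equation}\label{e:claim}
\|qu\|_s+\|\beta u\|_{-s}\le CS.
\end{equation}
If $E_j\ge E_0/2$, then $\|u\|_{-s}\le CS$, and \eqref{e:claim} follows from $|q|\le Cr^{-2}$ and $\beta\le C$.

If $E_j<E_0/2$, then $h^2\sigma_j^2>E_0/2$, so $f'\le C|U_j'|$ and $\beta^2\le CU_j\le Cr|U_j'|$. The function $\varphi=r^3f'$, extended by zero to $r<0$, is $C^2$ with bounded second derivative. By \eqref{e:gl} and the boundedness of $rf'$,
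\[
r^3|f''|\le|\varphi'|+3r^2f'\le C(r^3f')^{1/2}.
\]
Thus $q^2\le Cr^{-3}|U_j'|$, and both terms in \eqref{e:claim} are at most $C\||U_j'|^{1/2}u\|_{s-1/2}$.

It follows that $S\le Ch^{-1}\|v\|_s$ for small $h$, which bounds the first three terms. On $[r_0,r_1]$ we have $\beta\ge c$ and $|\kappa|^2\le C+h^2\sigma_j^2\le C(1+|U_j'|)$. Since $hu'=p+i\kappa u$, this bounds the last two.
\end{proof}

The proposition and its adjoint give $\|r^{-t}R_er^{t-2}\|\le Ch^{-2}$ for $t=2-s$ and for $t=s$. By the three lines theorem, the same bound holds for $s\le t\le2-s$. The choice $t=\min(s_1,2-s)$ has $t\le s_1$ and $2-t\le s_2$, so
\begin{equation}\label{e:Re}
\|(1+r)^{-s_1}R_e(1+r)^{-s_2}\|\le Ch^{-2}.
\end{equation}

\subsection{Reduction to a compact set}\label{s:reduce}

Let $\omega=(1+r)^{-s}$. Take a smooth $\theta=\theta(r)$ equal to $0$ near $(-\infty,r_0]$ and to $1$ near $[r_1,\infty)$, and put
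\[
B(z)=1-\theta-[P,\theta]R_e(z).
\]
Then $B=\one_KB$, and $[P,\theta]$ acts on each mode as $-2h^2\theta'\partial_r-h^2\theta''$. So Proposition \ref{p:model} gives, at $z$ and at $\bar z$,
\[
\|B\omega\|\le C,\qquad\|\one_KR_e\omega\|\le Ch^{-1}.
\]
Since $(P-z)\theta R_e=1-B$, we have $R=\theta R_e+R\one_KB$. The adjoint of this identity at $\bar z$ is $R=R_e\theta+B(\bar z)^*\one_KR$. The latter identity gives
\begin{equation}\label{e:out}
\|\omega Rv\|\le Ch^{-1}\|v\|+C\|\one_KRv\|\qquad\text{if }\supp v\subset K.
\end{equation}
Inserting this into the former identity, we obtain
\begin{equation}\label{e:reduce}
\|\omega(R-\theta R_e)\omega\|\le Ch^{-1}+C\|\one_KR\one_K\|.
\end{equation}

\subsection{Forbidden and allowed modes}\label{s:modes}

The norm of $\one_KR\one_K$ is the same at $z$ and at $\bar z$, so we now take $\eps>0$. Let $v\in L^2(X)$ be supported in $K$, let $u=Rv$, and write $\|u\|_K=\|\one_Ku\|$. Taking the imaginary part of $\langle(P-z)u,u\rangle$ gives
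\begin{equation}\label{e:flux}
\eps\|u\|^2\le\|v\|\|u\|_K,\qquad\text{and hence}\qquad\eps\|u\|\le\|v\|.
\end{equation}
For $r>r_1$ the modes of $u$ solve
\begin{equation}\label{e:ode}
h^2u_j''=(Q_j+h^2q-z)u_j.
\end{equation}

Call $j$ \emph{forbidden} if $Q_j(r_3)\ge E_0$, and \emph{allowed} otherwise. For each $h$ only finitely many $j$ are allowed. Each $Q_j$ is nonnegative and nonincreasing, and $Q_j'\le-cQ_j$ on $[r_0,r_4]$. So there is $c_0>0$, independent of $j$ and $h$, such that
\begin{equation}\label{e:split}
\begin{aligned}
Q_j&\ge E_0+2c_0&&\text{on }[r_1,r_2]&&\text{if $j$ is forbidden},\\
Q_j&\le E_0-c_0&&\text{on }[r_4,\infty)&&\text{if $j$ is allowed}.
\end{aligned}
\end{equation}
Fix $\chi\in C^\infty(\mathbb R;[0,1])$ equal to $1$ near $(-\infty,r_1]$ and to $0$ near $[r_2,\infty)$.

\begin{lem}\label{l:forb}
Let $e\in L^2(\{r>r_0\})$ have modes $e_j=[P_j,\chi]u_j$ for forbidden $j$, and $e_j=0$ otherwise. There is a constant $\gamma>0$ such that
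\[
\|e\|\le C\exp(-\gamma/h)\,(h\|u\|_K+\|v\|).
\]
\end{lem}

\begin{proof}
Take $0\le\Phi\in C_c^\infty((r_1,r_2))$ with $(\Phi')^2\le c_0/4$, equal to a constant $\gamma>0$ near $\supp\chi'$. Put $\psi=\exp(\Phi/h)-1$. Multiply \eqref{e:ode} by $\psi^2\bar u_j$, integrate, and take real parts. For forbidden $j$ and small $h$, \eqref{e:split} gives
\[
\|h(\psi u_j)'\|^2+c_0\|\psi u_j\|^2\le\|h\psi'u_j\|^2\le\frac{c_0}2\big(\|\psi u_j\|^2+\|u_j\|_{L^2(r_1,r_2)}^2\big).
\]
Near $\supp\chi'$ the weight $\psi$ is the constant $\exp(\gamma/h)-1$. Hence $\|e_j\|\le Ch\exp(-\gamma/h)\|u_j\|_{L^2(r_1,r_2)}$. Sum the squares and use \eqref{e:out}.
\end{proof}

\begin{lem}\label{l:allow}
Let $m_j=\sup_{r\ge r_4}(|u_j|^2+|hu_j'|^2)$. Then
\[
\sum_{j\text{ allowed}}m_j\le Ch^{-1}\|v\|\|u\|_K.
\]
\end{lem}

\begin{proof}
Let $j$ be allowed, and take all norms of $u_j$ over $(r_4,\infty)$. By \eqref{e:ode}, $\|h^2u_j''\|\le C\|u_j\|$. Thus $u_j\in H^2(r_4,\infty)$, and the standard interpolation inequality on a half line gives $\|hu_j'\|\le C\|u_j\|$. The energy
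\[
\mathcal E=|hu_j'|^2+(E_0-Q_j)|u_j|^2
\]
tends to $0$ at infinity, and $cm_j\le\sup_{r\ge r_4}\mathcal E<\infty$ by \eqref{e:split}. Moreover
\[
\mathcal E'=-Q_j'|u_j|^2+2\re\big((h^2q-i\eps)u_j\bar u_j'\big)\ge-2(h|q|+\eps h^{-1})|u_j||hu_j'|.
\]
Since $q$ is integrable, integrating from $r$ to $\infty$ gives $m_j\le Chm_j+C\eps h^{-1}\|u_j\|^2$. Absorb the first term on the right, sum over $j$, and use \eqref{e:flux}.
\end{proof}

\subsection{Proof of the theorems}\label{s:end}

\begin{prop}\label{p:core}
We have $\|\one_KR\one_K\|\le Ca(h)h^{-1}$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{s:modes}, and put
\[
\chi_W(r)=\exp\Big(-\frac1h\int_{-\infty}^rW\Big),\qquad\text{so that}\qquad h\chi_W'=-W\chi_W,\qquad\int_{\mathbb R}W\chi_W^2=\frac h2.
\]
Let $\tilde u=u$ on $K$, and on $\{r>r_0\}$ let
\begin{equation}\label{e:tilde}
\tilde u_j=\chi u_j\quad\text{for forbidden }j,\qquad\tilde u_j=\chi_Wu_j\quad\text{for allowed }j.
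\end{equation}
The definitions agree on the overlap, and $\|u\|_K\le\|\tilde u\|\le\|u\|$. The function $\tilde u$ differs from $\chi(r)u$ by finitely many $H^2$ modes supported in $r>r_1$, so it lies in the domain of $P$. Since $W\chi=0$,
\begin{equation}\label{e:absorb}
(P-iW-E_0)\tilde u=v+i\eps\tilde u+e+W^{1/2}w.
\end{equation}
Here $e$ is as in Lemma \ref{l:forb}. The function $w$ vanishes where $W$ does, has only allowed modes, and these are given by
\[
W^{1/2}w_j=([P_j,\chi_W]-iW\chi_W)u_j=\chi_W\big(2Whu_j'+(hW'-W^2-iW)u_j\big).
\]
By \eqref{e:gl}, $|W'|\le CW^{1/2}$. Therefore $|w_j|^2\le C(W\chi_W^2+h^2\one_{[r_4,6]})m_j$, and Lemma \ref{l:allow} gives
\[
\|w\|^2\le Ch\sum_{j\text{ allowed}}m_j\le C\|v\|\|u\|_K.
\]

Next, for any $y\in L^2(X)$ we have $(P+iW-E_0)R_W^*y=y$. Pairing with $R_W^*y$ and taking imaginary parts gives $\|W^{1/2}R_W^*y\|^2\le\|R_W\|\|y\|^2$. That is,
\[
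\|R_WW^{1/2}\|^2\le\|R_W\|.
\]
Now apply $R_W$ to \eqref{e:absorb}. By \eqref{e:flux} and Lemma \ref{l:forb},
\[
\|u\|_K\le C\frac{a(h)}h\|v\|+Ca(h)\exp(-\gamma/h)\|u\|_K+C\Big(\frac{a(h)}h\|v\|\|u\|_K\Big)^{1/2}.
\]
By \eqref{e:a}, the middle term is at most $\|u\|_K/2$ for small $h$. Hence $\|u\|_K\le Ca(h)h^{-1}\|v\|$.
\end{proof}

Together with \eqref{e:reduce}, the proposition shows that for both signs of $\eps$
\begin{equation}\label{e:final}
\|\omega(R-\theta R_e)\omega\|\le C(1+a(h))h^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Combine \eqref{e:Re} and \eqref{e:final}, recalling that $s\le\min(s_1,s_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:away}]
The operator $\chi_{\mathcal J}$ is uniformly bounded, commutes with functions of $r$, and equals $\Pi_{\mathcal J}+\beta$ on $\{r>r_0\}$. By \eqref{e:final}, it suffices to bound $\omega\beta R_e\omega$ and $\omega\Pi_{\mathcal J}R_e\omega$ by $Ch^{-1}$. Proposition \ref{p:model} does this for the first operator, and for the modes of the second with $E_j>c_{\mathcal J}$. For the modes with $E_j<-c_{\mathcal J}h$, we have $P_j-E_0\ge-E_j-Ch^2\ge c_{\mathcal J}h/2$, so $\|(P_j-z)^{-1}\|\le Ch^{-1}$.
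\end{proof}

The polynomial bound in \eqref{e:a} entered only through $a(h)\exp(-\gamma/h)\to0$, so both theorems hold under that weaker condition.

\section{Proof of Theorem \ref{t:ex}}

One can deduce Theorem \ref{t:ex} from Theorem \ref{t:main} and the known bounds on $a(h)$, as in \cite{cd}. We give a direct argument from \S\ref{s:proof} instead, which avoids gluing the absorbing barrier to the hyperbolic region.

After rescaling $g$ and $g_Y$, we may take $\ell=6$ and $F(6)=1$. Then $f=F^{1/\alpha}$ satisfies \eqref{e:f} by \eqref{e:F}. Take $V=0$ and $E_0=1$, and note that \S\S\ref{s:model}--\ref{s:modes} did not use \eqref{e:a}. Fix $r_5\in(r_4,6)$ and let $L=\{r\le r_5\}$. We claim that
\begin{equation}\label{e:quasi}
\|\tilde u\|\le Ch^{-3/2}\|(P-1)\tilde u\|\qquad\text{for all }\tilde u\in H^2(X)\text{ supported in }L.
\end{equation}
This is the only place where the interior dynamics matter, and we use two published results.

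(a) Suppose $L_0$ is compact, and every complete geodesic that meets $L_0$ also meets $X\setminus L$. The semiclassical elliptic and propagation estimates \cite[Theorems E.33 and E.47]{dz} give, for $\tilde u$ as in \eqref{e:quasi},
\[
\|\tilde u\|_{L^2(L_0)}+\|h\nabla\tilde u\|_{L^2(L_0)}\le Ch^{-1}\|(P-1)\tilde u\|+Ch\|\tilde u\|.
\]

(b) Let $M$ be as in Example \ref{ex:2}, and let $R_M(\lambda)$ be the continuation of $(-\Delta_M-(d-1)^2/4-\lambda^2)^{-1}$ from the upper half plane. For $\psi\in C_c^\infty(M)$, $\eta>0$ and large real $\lambda$, we have $\|\psi R_M(\lambda)\psi\|\le C\lambda^{-1+\eta}$. This is \cite[Theorem 2]{bd} when $d=2$, and follows from \cite[Theorem 3 and \S1.1]{dza} when the limit set has dimension less than $(d-1)/2$. Since $R_M(\lambda)$ is a left inverse on compactly supported functions, the case $\eta=1/2$ gives the inequality in \eqref{e:quasi} for functions supported in any fixed compact subset of $M$. This conclusion is unaffected by rescaling the metric.

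Along a unit speed geodesic in the end, $\ddot r=(1-\dot r^2)F'/(2F)$. So a geodesic that meets $\{0<r\le r_5\}$ has $r\to\infty$ in at least one time direction. Take $\psi\in C_c^\infty(X)$ equal to $1$ near the compact set $\Gamma$ and supported in its hyperbolic neighborhood; in Example \ref{ex:1} take $\psi=0$. Then (a) applies to $L_0=L\cap\supp(1-\psi)$, and gives
\[
h\|(1-\psi)\tilde u\|+\|[P,\psi]\tilde u\|\le C\|(P-1)\tilde u\|+Ch^2\|\tilde u\|.
\]
By (b), $\|\psi\tilde u\|\le Ch^{-3/2}(\|(P-1)\tilde u\|+\|[P,\psi]\tilde u\|)$. These two bounds imply \eqref{e:quasi}.

Now define $\tilde u$ by \eqref{e:tilde}, but with $\chi_W$ replaced by a fixed cutoff in $C^\infty(\mathbb R;[0,1])$ that equals $1$ near $(-\infty,r_4]$ and $0$ near $[r_5,\infty)$. Then $(P-1)\tilde u=v+i\eps\tilde u+e+\tilde e$, where $\tilde e$ collects the commutator terms of the allowed modes. By Lemma \ref{l:allow}, $\|\tilde e\|^2\le Ch\|v\|\|u\|_K$. So \eqref{e:quasi}, \eqref{e:flux} and Lemma \ref{l:forb} give
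\[
\|u\|_K\le Ch^{-3/2}\|v\|+\tfrac12\|u\|_K+Ch^{-1}(\|v\|\|u\|_K)^{1/2},
\]
whence $\|\one_KR\one_K\|\le Ch^{-2}$. With \eqref{e:Re} and \eqref{e:reduce}, this yields $\|(1+r)^{-1}R(1+r)^{-1}\|\le Ch^{-2}$. Since $(-\Delta-h^{-2}(1+i\eps))^{-1}=h^2R$, Theorem \ref{t:ex} follows. \qed

\end{document}
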